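\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\ee}{\mathbf e}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Normal generation of free products of cyclic groups]{Normal generation of free products of cyclic groups: a high power is half a relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a free product of $2n+1$ cyclic groups is not the normal closure of $n$ elements, provided that the orders of the factors are large in terms of the free product length of these elements. This is an asymptotic form of a conjecture of Howie, for all $n$ and with the conjectured number of factors. The same argument shows that a group of deficiency $d$ stays non-trivial when $2d-1$ sufficiently high powers are killed, infinite for $2d-2$ powers, and large for $2d-3$ powers. No divisibility condition is imposed on the exponents, and the three bounds are optimal.
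\end{abstract}

\maketitle

\section{Introduction}

The weight of a group is the least number of elements needed to generate it as a normal subgroup. It is bounded below by the number of generators of the abelianisation, and better lower bounds are hard to come by. The basic test case is a free product of $m$ finite cyclic groups of pairwise coprime orders. Its abelianisation is cyclic, and its weight is at most $\lceil m/2\rceil$, since the relation $ab=1$ kills two elements $a$, $b$ of coprime orders. Scott and Wiegold conjectured that one relation cannot kill three factors. Howie~\cite{Ho02} proved this using representations in $\mathrm{SO}(3)$, and conjectured that $n$ relations cannot kill $2n+1$ factors. To our knowledge this is open for every $n\geq 2$. Like Howie's theorem, the recent work of Chen and Lodha~\cite{CL} on free products of left-orderable groups deals with a single relation; their introduction surveys the subject and its connection with Dehn surgery.

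We treat any number of relations, under the assumption that the factors have large order. Recall that a group is \emph{large} if a subgroup of finite index maps onto a non-abelian free group. The \emph{free product length} of an element of $A_1*\cdots*A_m$ is the least number of elements of the factors of which it is a product.

\begin{thm}\label{cyclic}
For all $n,L\geq 1$ there is an integer $P$ with the following property. Let $G$ be a free product of at least $2n+1$ cyclic groups, each of order at least $P$ (possibly infinite), and let $w_1,\dots,w_n\in G$ have free product length at most $L$. Then $G/\ncl{w_1,\dots,w_n}$ is non-trivial, and if it is perfect then it is large.
\end{thm}

One can also impose the relations $w_j$ first and the torsion relations afterwards. This leads to a more general question. Let
$$\Gamma=\langle x_1,\dots,x_m\mid r_1,\dots,r_n\rangle,\qquad d=m-n,$$
and let $g_1,\dots,g_k$ be words in the generators. For a tuple $\ee=(e_1,\dots,e_k)$ of positive integers, put
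$$\Gamma(\ee)=\Gamma/\ncl{g_1^{e_1},\dots,g_k^{e_k}}.$$
How big can $k$ be before $\Gamma(\ee)$ collapses?

If $d\geq 2$ then $\Gamma$ is large, by Baumslag and Pride~\cite{BP}. Gromov~\cite{Gr} and St\"ohr~\cite{St} showed that $\Gamma(\ee)$ is still large if $k\leq d-1$ and all $e_i\geq 2$. The general results that we know for bigger $k$ need exponents with a common factor. This is the case for the criteria of Edjvet~\cite{Ed} and Zeron-Medina Laris~\cite{ZM}. It is also the case for the theorem of Lackenby~\cite{La}, reproved by Olshanskii and Osin~\cite{OO}, in which $k$ is arbitrary and the exponent is a large multiple of a fixed integer. Without any divisibility condition, the answer for large exponents is as follows.

\begin{thm}\label{half}
There is an integer $P$, depending on the words $r_j$ and $g_i$, such that the following hold whenever $e_1,\dots,e_k\geq P$.

a) If $k\leq 2d-1$, then $\Gamma(\ee)$ has a non-trivial finite quotient.

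b) If $k\leq 2d-2$, then $\Gamma(\ee)$ is infinite.

c) If $k\leq 2d-3$, then $\Gamma(\ee)$ is large.
\end{thm}

None of these bounds can be improved. Indeed, let $\Gamma$ be free of rank $d$, let the $g_i$ be the first $k$ terms of the list $x_1,x_1,x_2,x_2,\dots,x_d,x_d$, and take pairwise coprime exponents. For $k=2d$, $2d-1$ and $2d-2$, the group $\Gamma(\ee)$ is respectively trivial, finite cyclic and infinite cyclic.

Both theorems follow from a single criterion, theorem~\ref{criterion}. The main step in its proof is a dimension count for representations in the affine group of the line (\S\ref{survivors}). These provide at least $2d$ parameters. We discard a maximal set of words $g_i$ which can be killed outright at an average cost of at most one parameter each, and we show that maximality forces the remaining words to be independent. In \S\ref{tree} we turn this independence into an action on a tree in which their axes have short overlaps. High powers of these words then satisfy a small cancellation condition (\S\S\ref{general} and~\ref{proofcrit}). Theorems~\ref{half} and~\ref{cyclic} are deduced in \S\S\ref{deficiency} and~\ref{freeprod}.

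\begin{remark}
a) We do not prove Howie's conjecture for cyclic groups in full: this would require $P=2$ in the first assertion of theorem~\ref{cyclic}, whereas our $P$ depends on $n$ and $L$. On the other hand, the letters of the $w_j$ are arbitrary elements of the factors, and are allowed to vary with the orders.

b) The proofs that the groups above are non-trivial, or infinite, are elementary. The theorems of Wise and Agol recalled in \S\ref{prelim} are used only to obtain finite quotients and largeness.
\end{remark}

\section{Notation and preliminaries}\label{prelim}

We keep the notation of the introduction, and we put $N=n+k$. A \emph{prefix} is an initial subword, possibly empty or full, of one of the $N$ words $r_j$, $g_i$. For a homomorphism $\psi:\Gamma\to\R$ we set
$$\|\psi\|=\max\{|\psi(u)| : u\text{ is a prefix}\}.$$
For $J\subset\{1,\dots,k\}$, we let $\Gamma_J$ be the group presented by the generators $x_1,\dots,x_m$ and the relators $r_1,\dots,r_n$ and $g_j$, $j\in J$. We write $H_J$ for the abelianisation of $\Gamma_J$ modulo torsion, with multiplicative notation, and $\bar g$ for the image in $H_J$ of a word $g$.

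\begin{defi}\label{deep}
The tuple $\ee$ is \emph{deep} if all $e_i\geq 2$ and if, for every $J$, there is $\psi\in\Hom(\Gamma_J,\R)$ such that
$$e_i\,|\psi(g_i)|>120\,N\,\|\psi\|\qquad\text{for all $i$ with $\bar g_i\neq 1$ in $H_J$.}$$
\end{defi}

\begin{lem}\label{largedeep}
Let $\omega\geq 1$ be a bound for the absolute values of the exponent sums of the generators in all prefixes. If $e_i>120Nk(m\omega)^{m+2}$ for all $i$, then $\ee$ is deep.
\end{lem}

\begin{proof}
The space $\Hom(\Gamma_J,\R)\subset\R^m$ is the kernel of an integer matrix with entries bounded by $\omega$. By Cramer's rule it has a basis of integer vectors with entries bounded by $(m\omega)^m$. A product of at most $k$ non-zero linear forms cannot vanish on all the combinations of these vectors with coefficients in $\{0,\dots,k\}$. So some such combination $\psi$ satisfies $|\psi(g_i)|\geq 1$ whenever $\bar g_i\neq1$, and $\|\psi\|\leq m\omega\cdot mk(m\omega)^m\leq k(m\omega)^{m+2}$.
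\end{proof}

Let $K_J$ be the field of fractions of $\Z[H_J]$. A \emph{cocycle} of $\Gamma_J$ with values in a $\Z[H_J]$-module is a map $c$ such that $c(gg')=c(g)+\bar g\,c(g')$. It is determined by its values on the generators: for a word $w$ we have
\begin{equation}\label{fox}
c(w)=\sum\pm\,\bar u\,c(x),
\end{equation}
with one term for each letter $x^{\pm1}$ of $w$. Here $u$ is the initial subword of $w$ which ends just before this letter if the sign is $+$, and just after it if the sign is $-$. The $K_J$-valued cocycles thus form the kernel in $K_J^m$ of the Fox matrix, which has one row for each of the $n+|J|$ relators. Its entries are integral combinations of images of prefixes.

Let $z_J$ be the dimension of this kernel, let $b_J$ be the rank of $H_J$, and put
$$\mu(J)=b_J+z_J.$$
This is the number of parameters of a family of actions of $\Gamma_J$ on the affine line: $b_J$ for the linear part and $z_J$ for the translation part. The use of the rank of the Fox matrix to prove largeness goes back to Howie~\cite{Ho98}.

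\begin{lem}\label{mu}
We have $\mu(\emptyset)\geq 2d$, and $\mu(J)\leq 2b_J$ for all $J$.
\end{lem}

\begin{proof}
The augmentation $\Z[H_J]\to\Z$ sends the Fox matrix to the matrix of exponent sums, and cannot increase the rank. Hence $z_J\leq b_J$. Clearly $z_\emptyset\geq m-n$.
\end{proof}

If $h\in H_J$ is primitive, that is, part of a basis, then $\Z[H_J]/(h-1)=\Z[H_J/\langle h\rangle]$ is an integral domain. Linear independence modulo $h-1$ will always refer to its field of fractions.

\begin{lem}\label{cramer}
Let $h\in H_J$ be primitive. There is a cocycle $c:\Gamma_J\to\Z[H_J]^{z_J}$ such that:

a) its $z_J$ coordinates are linearly independent modulo $h-1$;

b) for some $v\geq 0$, every coordinate of $(h-1)^vc(x_1),\dots,(h-1)^vc(x_m)$ is either zero or, up to sign, a minor of the Fox matrix.
\end{lem}

\begin{proof}
Choose $m-z_J$ independent rows of the Fox matrix. Among the maximal minors on these rows, choose one, $\delta$, of least $(h-1)$-adic valuation $v$ (the empty minor is $1$). Cramer's rule gives $z_J$ vectors in the kernel whose entries are zero or, up to sign, maximal minors on the chosen rows. On the $z_J$ columns not used in $\delta$, these vectors form $\delta$ times the identity matrix. It suffices to divide them by $(h-1)^v$.
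\end{proof}

Finally, recall that a polygonal complex satisfies $C'(1/6)$ if each piece is shorter than one sixth of the perimeter of any $2$-cell containing it. A piece is an immersed edge path which occurs in two different ways in the boundaries of the $2$-cells.

\begin{thm}[Wise, Agol]\label{WA}
A group which acts properly and cocompactly on a simply connected $C'(1/6)$ polygonal complex is either virtually cyclic (possibly finite) or large.
\end{thm}

Indeed, such a group is word-hyperbolic, and it acts properly and cocompactly on the CAT(0) cube complex dual to the walls constructed by Wise~\cite{Wi}. (For actions which are not free, see also \cite[th.~1]{AO} for properness and \cite{HW} for cocompactness.) A non-elementary hyperbolic group with such an action is large, by Agol~\cite[cor.~1.2]{Ag}.

\section{The surviving words are independent}\label{survivors}

Among the sets $J$ for which $\mu(J)+|J|$ is maximal, we choose one of largest cardinality. It stays fixed until the end of \S\ref{proofcrit}. We put $H=H_J$, $z=z_J$ and $I=\{1,\dots,k\}\setminus J$. By construction,
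\begin{equation}\label{maximal}
\mu(J')<\mu(J)-|J'\setminus J|\qquad\text{for all }J'\supsetneq J,
\end{equation}
while lemma~\ref{mu} gives
\begin{equation}\label{betti}
2b_J\geq\mu(J)\geq 2d-|J|=2d-k+|I|.
\end{equation}
We will use repeatedly the following observation. If an element acts trivially on a module, then a cocycle which vanishes on it factors through the quotient by its normal closure.

\begin{lem}\label{nontrivial}
If $i\in I$, then $\bar g_i\neq 1$ in $H$.
\end{lem}

\begin{proof}
Otherwise $J'=J\cup\{i\}$ has $H_{J'}=H$. The cocycles of $\Gamma_{J'}$ are those of $\Gamma_J$ which vanish on $g_i$, so $\mu(J')\geq\mu(J)-1$. This contradicts~\eqref{maximal}.
\end{proof}

For $i\in I$ we can therefore choose a primitive $h_i\in H$ of which $\bar g_i$ is a non-trivial power. Let $c_i:\Gamma_J\to\Z[H]^z$ be a cocycle attached to $h_i$ by lemma~\ref{cramer}.

\begin{prop}\label{independent}
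Let $i\in I$.

a) The vector $c_i(g_i)$ is non-zero modulo $h_i-1$.

b) If $j\in I\setminus\{i\}$ and $\bar g_j\in\langle h_i\rangle$, then $c_i(g_i)$ and $c_i(g_j)$ are linearly independent modulo $h_i-1$.
\end{prop}

\begin{proof}
Put $J'=J\cup\{i\}$ in case a), and $J'=J\cup\{i,j\}$ in case b). In both cases $H_{J'}=H/\langle h_i\rangle$, so $b_{J'}=b_J-1$. The reductions of the coordinates of $c_i$ span a space $E$ of $K_{J'}$-valued cocycles of $\Gamma_J$, of dimension $z$.

If a) fails, all the elements of $E$ vanish on $g_i$. Then $z_{J'}\geq z$, and so $\mu(J')\geq\mu(J)-1$. If b) fails, the elements of $E$ which vanish on both $g_i$ and $g_j$ form a subspace of codimension at most $1$. Then $z_{J'}\geq z-1$, and so $\mu(J')\geq\mu(J)-2$. Each conclusion contradicts~\eqref{maximal}.
\end{proof}

\section{$\Gamma_J$ acts on a tree}\label{tree}

In this section $\ee$ is deep and $|I|\geq 2$. A \emph{height function} on a tree is an integer-valued function on the vertices which changes by $\pm1$ along each edge. A path is \emph{ascending} if the height increases along each of its edges; such a path is a geodesic. Our goal is the following statement.

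\begin{prop}\label{action}
There exist an integer $D\geq1$, a homomorphism $\rho:\Gamma_J\to V$, and an action of $V$ on a locally finite tree $T$ with a height function and a base vertex $v_0$, such that the following hold.

a) The vertex stabilisers are finite, and each element of $V$ shifts all heights by the same amount. In particular there are no inversions.

b) For $i\in I$, one of the two elements $\rho(g_i)^{\pm1}$, say $\gamma_i$, translates an ascending line through $v_0$ upwards by a distance $\ell_i$, where $1\leq\ell_i\leq D$ and $e_i\ell_i>120D$.

c) Let $\gamma$ and $\gamma'$ be conjugates of $\gamma_i$ and $\gamma_j$, with $i,j\in I$. If their axes have more than $4D$ edges in common, then $i=j$ and $\gamma=\gamma'$.
\end{prop}

We first pass from $\Z[H]$ to a ring of Laurent polynomials in one variable over a finite field. A homomorphism $\varphi:H\to\Z$ and a field $\F$ give a ring homomorphism
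$$\Z[H]\to\F[t^{\pm1}],\qquad h\mapsto t^{\varphi(h)},$$
which we denote by $f\mapsto f^\varphi$.

\begin{lem}\label{specialise}
There exist $\varphi\in\Hom(H,\Z)$, a finite field $\F$ and elements $\zeta_i\in\F^\times$, $i\in I$, such that for all $i\in I$:

a) $e_i|\varphi(g_i)|>120N\|\varphi\|$;

b) $\zeta_i^{\varphi(h_i)}=1$ and $c_i(g_i)^\varphi(\zeta_i)\neq0$;

c) if $j\in I$ and $\bar g_j\notin\langle h_i\rangle$, then $\zeta_i^{\varphi(g_j)}\neq1$;

d) if $j\in I\setminus\{i\}$ and $\bar g_j\in\langle h_i\rangle$, then the vectors $c_i(g_i)^\varphi(\zeta_i)$ and $c_i(g_j)^\varphi(\zeta_i)$ of $\F^z$ are linearly independent.
\end{lem}

\begin{proof}
Let $f_i\in\Z[H]$ be the product of the following elements: a coordinate of $c_i(g_i)$; the element $\bar g_j-1$, for each $j$ as in c); a $2\times2$ minor of the pair $(c_i(g_i),c_i(g_j))$, for each $j$ as in d). By proposition~\ref{independent} we can make these choices so that $f_i$ is non-zero modulo $h_i-1$.

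If $p$ is a sufficiently large prime, a given non-zero Laurent polynomial does not vanish on all tuples of $p$-th roots of unity. So there are distinct primes $p_i$ and characters $\chi_i:H\to\C^\times$ with $\chi_i^{p_i}=1$, $\chi_i(h_i)=1$ and $\chi_i(f_i)\neq0$. Write $\chi_i(h)=\xi_i^{\varphi_i(h)}$, where $\xi_i$ is a primitive $p_i$-th root of unity and $\varphi_i\in\Hom(H,\Z)$.

By the Chinese remainder theorem, the $\varphi$ which are congruent to $\varphi_i$ modulo $p_i$ for all $i$ form a coset of a subgroup of finite index in $\Hom(H,\Z)$. The inequalities a) define an open cone in $\Hom(H,\R)$. It is non-empty by lemma~\ref{nontrivial}, since $\ee$ is deep. Hence it contains an element $\varphi$ of this coset.

Let $\F$ be the quotient of $\Z[\xi_i:i\in I]$ by a maximal ideal which does not contain $\prod_i\chi_i(f_i)$, and let $\zeta_i$ be the image of $\xi_i$. Then $\zeta_i^{\varphi(h_i)}=1$ and $f_i^\varphi(\zeta_i)\neq0$, which gives b), c) and d).
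\end{proof}

Put $A=(\F^z)^I$, and let $W=A[t^{\pm1}]\rtimes\langle t\rangle$ be the corresponding lamplighter group. The cocycle $c=(c_i^\varphi)_{i\in I}$ defines a homomorphism
$$\sigma:\Gamma_J\to W,\qquad \sigma(g)=c(g)\cdot t^{\varphi(g)}.$$

\begin{lem}\label{poles}
If $i,j\in I$ are distinct, then no non-trivial power of $\sigma(g_i)$ is conjugate in $W$ to a power of $\sigma(g_j)$.
\end{lem}

\begin{proof}
The group $W$ acts on $A\otimes_\F\F(t)$ by affine maps, $b\cdot t^a$ acting as $y\mapsto t^ay+b$. Since $\varphi(g_i)\neq0$, each non-trivial power of $\sigma(g_i)$ has exactly one fixed point, namely
$$y_i=\frac{c(g_i)}{1-t^{\varphi(g_i)}}.$$
The same holds for $j$. If the lemma fails, an element of $W$ sends $y_j$ to $y_i$, so that $y_i-t^ay_j\in A[t^{\pm1}]$ for some $a\in\Z$.

Consider the components of index $i$ near $t=\zeta_i$. By part b) of lemma~\ref{specialise}, that of $y_i$ has a pole, whose leading coefficient is a non-zero multiple of $c_i(g_i)^\varphi(\zeta_i)$. If $\bar g_j\notin\langle h_i\rangle$, that of $y_j$ has no pole, by part c). If $\bar g_j\in\langle h_i\rangle$, it has a pole whose leading coefficient is independent of the previous one, by part d). In both cases $y_i-t^ay_j$ has a pole at $\zeta_i$, a contradiction.
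\end{proof}

We now truncate the presentation of $W$. This device is due to G.~Baumslag~\cite[th.~IV.7]{Ba}; what we need in addition is control of the size of the truncation. Put
$$D=N\|\varphi\|,\qquad B=\bigoplus_{a=-D}^{D}At^a\subset A[t^{\pm1}].$$
Let $V$ be the HNN extension of the finite group $B$, with stable letter $t$, in which conjugation by $t$ is the shift $At^a\to At^{a+1}$ for $-D\leq a<D$. There is a natural map $V\to W$, which is injective on $B$.

\begin{lem}\label{lift}
The map $\sigma$ lifts to a homomorphism $\rho:\Gamma_J\to V$ such that $\rho(g_i)\in B\cdot t^{\varphi(g_i)}$ for all $i\in I$.
\end{lem}

\begin{proof}
After applying $\varphi$, the entries of the Fox matrix only involve powers $t^a$ with $|a|\leq\|\varphi\|$. This matrix has at most $N-1$ rows, so its minors only involve powers with $|a|\leq(N-1)\|\varphi\|$. Exact division by $t^{\varphi(h_i)}-1$, which is non-zero, does not enlarge the convex hull of the support of a Laurent polynomial. By lemma~\ref{cramer}, the same bound therefore holds for $c(x)$, for each generator $x$. Thus $t^{\varphi(u)}c(x)\in B$ for every prefix $u$.

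Define $\rho$ on the free group by $\rho(x)=c(x)\cdot t^{\varphi(x)}\in V$, and let $w$ be one of the words $r_j$, $g_i$. Moving the stable letters to the right, we write $\rho(w)$ as a product of the terms of~\eqref{fox}, followed by $t^{\varphi(w)}$. All these terms lie in $B$, so their product is $c(w)\in B$. Hence $\rho(w)=c(w)\cdot t^{\varphi(w)}$, which is trivial if $w$ is a relator of $\Gamma_J$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{action}]
Let $T$ be the Bass--Serre tree of $V$. Its vertex set is $V/B$, and we take $v_0=B$. The exponent sum of the stable letter defines a height function satisfying a).

By lemma~\ref{lift}, the distance from $v_0$ to $\rho(g_i)v_0$ is $\ell_i=|\varphi(g_i)|$, which is also the absolute difference of their heights. For a suitable choice of sign, the segment $[v_0,\gamma_iv_0]$ is therefore ascending, and its translates under $\langle\gamma_i\rangle$ form an ascending line. We have $\ell_i\leq\|\varphi\|\leq D$, and part a) of lemma~\ref{specialise} gives $e_i\ell_i>120D$. This proves b).

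The stabiliser of a vertex of height $a$ maps injectively to $W$, with image $t^aB\subset A[t^{\pm1}]$. Consequently,
\begin{equation}\label{acyl}
\text{only the identity fixes an ascending path of length $2D+1$ pointwise.}
\end{equation}
Let $\gamma$ and $\gamma'$ be as in c). Their axes share an ascending segment of length $4D+1$, along which both translate upwards by at most $D$. So $\gamma\gamma'$ and $\gamma'\gamma$ agree on its lowest $2D+1$ edges. By~\eqref{acyl}, $\gamma$ and $\gamma'$ commute, and so they have the same axis. Applying~\eqref{acyl} again gives $\gamma^{\ell_j}=\gamma'^{\,\ell_i}$, whence $i=j$ by lemma~\ref{poles}. Now $\gamma$ and $\gamma'$ agree on their common axis, so they are equal.
\end{proof}

\section{A general result about groups acting on trees}\label{general}

Let $G$ be a finitely generated group acting on a locally finite tree $T$, without inversions and with finite vertex stabilisers. Let $\RR\subset G$ be a non-empty finite union of conjugacy classes of hyperbolic elements, and let $\NN$ be the normal subgroup that it generates. We write $|r|$ for the translation length of $r$. We assume that, for some $p\geq1$:
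\begin{itemize}
\item the axes of two distinct elements of $\RR$ have at most $p$ edges in common;
\item $|r|>30p$ for all $r\in\RR$.
\end{itemize}
The first condition implies that no element of $\RR$ is conjugate to its inverse. Part a) below is a weak form of Greendlinger's lemma (see~\cite[chap.~V]{LS}). We include the classical argument, in the form that we need.

\begin{prop}\label{smallcanc}
a) If $g\in\NN\setminus\{1\}$ and $v$ is a vertex, then $[v,gv]$ has more than $6p$ edges in common with the axis of some element of $\RR$.

b) The group $G/\NN$ is either virtually cyclic or large.
\end{prop}

\begin{proof}
a) Write $g=s_1\cdots s_q$, with $s_j\in\RR^{\pm1}$ and $q$ minimal. Let $\Sigma$ be a compact planar surface with outer boundary $\partial_0$, inner boundaries $\partial_1,\dots,\partial_q$ and a base point $*\in\partial_0$. There is a homomorphism $\theta:\pi_1(\Sigma,*)\to G$ which sends the standard loop around $\partial_j$ to $s_j$, and $\partial_0$ to $g$.

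We define a $\theta$-equivariant map $f$ from the universal cover $\widetilde\Sigma$ to $T$. Each lift of an inner boundary is sent homeomorphically onto the axis of the corresponding conjugate of $s_j$. The lift of the loop $\partial_0$ which starts at the base point is sent to the geodesic path $[v,gv]$. Since $T$ is contractible, these data extend equivariantly to $\widetilde\Sigma$, and we may make $f$ transverse to the midpoints of the edges. The preimage of the midpoints descends to a compact $1$-manifold in $\Sigma$. We ignore its closed components. The others are disjoint arcs, with exactly $|s_j|$ endpoints on $\partial_j$ for $j\geq1$.

Cut $\Sigma$ along the arcs. Call a region a rectangle if it is a disc which does not contain $*$ and has exactly two sides on arcs. A maximal family of arcs joined by rectangles is a \emph{band}. A band cannot close up into an annulus, since $\Sigma$ is connected and contains $*$. Let $\beta$ be the number of bands, and let $\delta$ be the number of regions which are discs but not rectangles. A disc which does not contain $*$ cannot have only one side on an arc, since $f$ would then take the same value at the two ends of a lift of its other side. So $3\delta-2\leq2\beta$. Regions which are not discs have non-positive Euler characteristic, and hence
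$$1-q=\chi(\Sigma)\leq\delta-\beta\leq\frac{2-\beta}{3}.$$
Thus $2\beta<6q$, and some $\partial_j$ with $j\geq1$ carries at most five ends of bands. One of these bands consists of at least $|s_j|/5>6p$ arcs.

If its other end lies on $\partial_0$, then a lift of the band shows that the axis of a conjugate of $s_j$ shares more than $6p$ edges with a translate of $[v,gv]$. Translating back, we are done.

Suppose that the other end lies on $\partial_{j'}$ with $j'\geq1$. A lift of the band joins two boundary lines of $\widetilde\Sigma$, which correspond to conjugates $s$ of $s_j$ and $s'$ of $s_{j'}$. Their axes share more than $p$ edges, so $s'=s^{\pm1}$. The two oriented boundary lines meet the arcs of the band in opposite orders, so $s'=s^{-1}$. In particular $j\neq j'$. A simple closed curve surrounding $\partial_j$, $\partial_{j'}$ and the band then has trivial image under $\theta$. Replacing the pair of pants that it bounds by a disc, we express $g$ as a product of $q-2$ elements of $\RR^{\pm1}$. This contradicts the minimality of $q$.

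b) We may replace $T$ by its minimal invariant subtree, which contains all the axes and on which $G$ acts cocompactly. By a), the group $\NN$ acts freely on $T$. If $\Lambda$ is the axis of an element of $\RR$, its stabiliser $\NN_\Lambda$ in $\NN$ is infinite cyclic, and the circle $\Lambda/\NN_\Lambda$ has length greater than $6p$, again by a). Let $X$ be obtained from the graph $T/\NN$ by attaching a $2$-cell along this circle, for each $\NN$-orbit of such axes.

The complex $X$ is simply connected, because $\pi_1(T/\NN)=\NN$ is generated by $\RR$. A piece of $X$ lifts to a segment of $T$ contained in two distinct axes, so it has length at most $p$. Thus $X$ satisfies $C'(1/6)$. The group $G/\NN$ acts on $X$ with finitely many orbits of cells and with finite cell stabilisers, so theorem~\ref{WA} applies.
\end{proof}

\section{$\Gamma(\ee)$ is large or is not perfect}\label{proofcrit}

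\begin{thm}\label{criterion}
Suppose that $k\leq 2d-1$ and that $\ee$ is deep. Then at least one of the following holds:

a) $\Gamma(\ee)$ is large;

b) $\Gamma(\ee)$ maps onto $\Z$;

c) $k=2d-1$ and $\Gamma(\ee)$ maps onto $\Z/e_i\Z$ for some $i$.
\end{thm}

\begin{proof}
The group $\Gamma(\ee)$ maps onto $\Gamma_J/\ncl{g_i^{e_i}:i\in I}$, and $b_J\geq1$ by~\eqref{betti}. If $I$ is empty, we get b). Suppose that $I=\{i\}$. If $k\leq 2d-2$, then~\eqref{betti} gives $b_J\geq2$, and the quotient $H/\langle h_i\rangle$ gives b). If $k=2d-1$, the quotient $H/H^{e_i}$ gives c).

Assume now that $|I|\geq2$, say $1,2\in I$, and apply proposition~\ref{action}. Let $G=\rho(\Gamma_J)$, and let $\RR$ be the set of $G$-conjugates of the elements $\gamma_i^{e_i}$, $i\in I$. The assumptions of \S\ref{general} hold with $p=4D$, and $G/\NN$ is a quotient of $\Gamma(\ee)$. By proposition~\ref{smallcanc}, it is enough to show that $G/\NN$ is not virtually cyclic.

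Since $\ell_i\leq D$, there are even positive integers $a_1$, $a_2$ with $4D<a_i\ell_i\leq6D$. Put $u=\gamma_1^{a_1}\gamma_2^{a_2}$. For $q\geq1$, the geodesic $[v_0,u^qv_0]$ is a concatenation of $2q$ ascending segments with lengths in $(4D,6D]$. They lie alternately on axes of conjugates of $\gamma_1$ and of $\gamma_2$.

Let $\Lambda$ be the axis of an element of $\RR$. If $\Lambda$ contains one of these segments, then it is the axis on which this segment lies, by part c) of proposition~\ref{action}. It then has at most $4D$ edges in common with each of the neighbouring segments. If $\Lambda$ contains none of the segments, then it has edges in common with at most two of them. In all cases $\Lambda$ shares at most $14D<6p$ edges with $[v_0,u^qv_0]$. By part a) of proposition~\ref{smallcanc}, $u^q\notin\NN$. So $u$ has infinite order in $G/\NN$.

A virtually cyclic group has a finite normal subgroup whose quotient is trivial, infinite cyclic or infinite dihedral. This subgroup contains the squares of all torsion elements. As the image of $u$ is a product of such squares, $G/\NN$ is not virtually cyclic.
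\end{proof}

\section{Killing high powers in groups of positive deficiency}\label{deficiency}

\begin{proof}[Proof of theorem~\ref{half}]
Parts a) and b) follow at once from lemma~\ref{largedeep} and theorem~\ref{criterion}.

Suppose that $k\leq 2d-3$. If there is no surjection $\varphi:\Gamma\to\Z$ which kills all the $g_i$, then theorem~\ref{criterion} shows that $\Gamma(\ee)$ is large for every deep $\ee$. Otherwise we fix such a $\varphi$. We follow the argument of Baumslag and Pride~\cite{BP}, using part a) where they count generators and relators.

After a change of basis of the free group, the generators are $t,y_1,\dots,y_{m-1}$, with $\varphi(t)=1$ and $\varphi(y_a)=0$. Put $y_{a,j}=t^jy_at^{-j}$. Conjugating by a power of $t$, we may assume that the relators and the $g_i$ are words in the $y_{a,j}$ with $0\leq j\leq R$, for some $R$. The kernel $\Gamma_\infty$ of $\varphi:\Gamma(\ee)\to\Z$ is presented by the generators $y_{a,j}$, $j\in\Z$, and by all the shifts of the words $r_1,\dots,r_n,g_1^{e_1},\dots,g_k^{e_k}$.

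Let $M=(k+2n)R+1$. Kill all the $y_{a,j}$ with $j\notin[0,M-1]$. Only the shifts by $-R,\dots,M-1$ can remain non-trivial. The resulting quotient of $\Gamma_\infty$ is thus obtained from a presentation of deficiency
$$d'=(m-1)M-n(M+R)=(d-1)M-nR$$
by killing powers of $k'=k(M+R)$ words, with exponents among the $e_i$. Neither this presentation nor these words depend on $\ee$. Moreover
$$k'\leq(2d-3)M+kR=2d'-1.$$
By part a), if the $e_i$ are large enough, this quotient maps onto a non-trivial finite group $S$. Let $s_{a,j}$ be the image of $y_{a,j}$, for $0\leq j<M$.

Let $S_0$, $S_1$, $S_2$ be copies of $S$. For $q\in\Z$ and $0\leq j<M$, send $y_{a,\,j+q(M+R)}$ to the copy of $s_{a,j}$ in $S_{q\bmod 3}$, and send all the other generators to $1$. Each relator of $\Gamma_\infty$ involves at most $R+1$ consecutive indices, so it meets at most one of the intervals $q(M+R)+[0,M-1]$. We obtain a surjection $\Gamma_\infty\to S_0*S_1*S_2$. It is invariant under conjugation by $t^{3(M+R)}$, so it extends to the subgroup $\Gamma_\infty\rtimes\langle t^{3(M+R)}\rangle$, which has finite index in $\Gamma(\ee)$. As $S_0*S_1*S_2$ has a non-abelian free subgroup of finite index, $\Gamma(\ee)$ is large.
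\end{proof}

\begin{remark}
In parts a) and b), lemma~\ref{largedeep} shows that any $P>120Nk(m\omega)^{m+2}$ will do. This bound involves only the exponent sums of the prefixes, and not the lengths of the words.
\end{remark}

\section{Free products of cyclic groups}\label{freeprod}

For fixed words in the generators of the factors, the non-triviality in theorem~\ref{cyclic} is the case $g_i=x_i$ of theorem~\ref{half}: the inequality $m\leq 2(m-n)-1$ says exactly that $m\geq 2n+1$. To obtain a bound which depends only on the free product length, we map each factor to $\R/\Z$ in such a way that all the letters land close to $0$. This is the rectification principle of additive number theory~\cite{BLR}. We need a version which keeps track of linear relations.

\begin{lem}\label{rectify}
Let $(C_\nu)$ be a sequence of finite subgroups of $(\R/\Z)^a$ whose orders tend to infinity. After passing to a subsequence, there is a non-zero subspace $U\subset\R^a$ such that each element of $U$ is the limit of a sequence $y_\nu\in U$ with $y_\nu\bmod\Z^a\in C_\nu$.
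\end{lem}

\begin{proof}
We may assume that $C_\nu$ converges in the Hausdorff metric. The limit $C$ is a closed subgroup. A character of the torus which is trivial on $C$ maps $C_\nu$ to an arbitrarily small subgroup of the circle when $\nu$ is large, and so is trivial on $C_\nu$. The group of such characters is finitely generated, hence $C_\nu\subset C$ for large $\nu$. In particular $C$ is infinite. Let $U$ be the identity component of the preimage of $C$ in $\R^a$. It is a non-zero subspace and it is open in this preimage, which gives the assertion.
\end{proof}

\begin{proof}[Proof of theorem~\ref{cyclic}]
We have to show that $Q=G/\ncl{w_1,\dots,w_n}$ is large or is not perfect. Both properties can be checked on a quotient of $Q$. So we may assume that $G=A_1*\cdots*A_m$, with $m=2n+1$ and the $A_i$ finite. Allowing trivial letters, we write
$$w_j=\prod_{l=1}^{L}\ \prod_{i=1}^{m}a_{ijl},\qquad a_{ijl}\in A_i.$$
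Suppose that there is a sequence of such data, indexed by $\nu$, in which $Q$ is perfect and not large, and the orders of all the $A_i$ tend to infinity. As $Q$ is perfect, the $a_{ijl}$ generate $A_i$. Evaluation on these letters therefore embeds $\Hom(A_i,\R/\Z)$ in $(\R/\Z)^{nL}$. Applying lemma~\ref{rectify} for each $i$, we obtain non-zero subspaces $U_i\subset\R^{nL}$. Put $U=U_1\times\cdots\times U_m$.

For $y=(y_{ijl})\in U$ and $J\subset\{1,\dots,m\}$, let
$$E_J(y)=\Big\{\lambda\in\R^m : \sum_{i,l}y_{ijl}\lambda_i=0\text{ for all }j,\quad\lambda_i=0\text{ for all }i\in J\Big\}.$$
Let $\Omega\subset U$ be the set of $y$ whose components in all the $U_i$ are non-zero and at which all the dimensions $\dim E_J(y)$ take their minimal values. It is a non-empty Zariski open set, stable under multiplication by non-zero scalars. On $\Omega$, the subspace $E_J(y)$ varies continuously. The set $I_J$ of indices $i$ such that $\lambda_i$ does not vanish identically on $E_J(y)$ is independent of $y\in\Omega$, because $i\in I_J$ if and only if $\dim E_{J\cup\{i\}}(y)<\dim E_J(y)$.

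Consider the set $\Omega'$ of those $y\in\Omega$ such that $\|y\|_1<1$ and such that, for each $J$, there is $\lambda\in E_J(y)$ with
\begin{equation}\label{small}
|\lambda_i|>120(n+m)\,\|y\|_1\|\lambda\|_\infty\qquad\text{for all }i\in I_J.
\end{equation}
By continuity it is open. It is not empty: given $y\in\Omega$, choose in each $E_J(y)$ a vector whose coordinates in $I_J$ are non-zero, and then multiply $y$ by a sufficiently small positive number, which does not change $E_J(y)$.

By lemma~\ref{rectify}, for some $\nu$ there is $y\in\Omega'$ such that, for each $i$, the rule $a_{ijl}\mapsto y_{ijl}\bmod\Z$ defines a homomorphism $A_i\to\R/\Z$. It is non-trivial, since the $y_{ijl}$ with this $i$ are not all zero and have absolute value less than $1$. Its image is $\frac1{e_i}\Z/\Z$ for some $e_i\geq2$. It follows that $Q$ maps onto $\Gamma(\ee)$, where
$$\Gamma=\langle x_1,\dots,x_m\mid r_1,\dots,r_n\rangle,\qquad r_j=\prod_{l=1}^L\ \prod_{i=1}^m x_i^{\,e_iy_{ijl}},\qquad g_i=x_i.$$
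Here $d=n+1$, $k=m=2d-1$ and $N=n+m$.

The formula $\psi(x_i)=\lambda_i/e_i$ identifies $E_J(y)$ with $\Hom(\Gamma_J,\R)$. So $I_J$ is the set of $i$ with $\bar g_i\neq1$ in $H_J$, and $e_i|\psi(g_i)|=|\lambda_i|$. On the prefixes of the $r_j$, the function $|\psi|$ is at most $\|y\|_1\|\lambda\|_\infty$. The same bound holds on $g_i$, because some $y_{ijl}$ is a non-zero multiple of $1/e_i$. Thus~\eqref{small} shows that $\ee$ is deep. By theorem~\ref{criterion}, the group $\Gamma(\ee)$ is large or is not perfect. The same then holds for $Q$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

\bibitem{AO} G.~Arzhantseva and D.~Osajda, \emph{Infinitely presented small cancellation groups have the Haagerup property}, J. Topol. Anal. \textbf{7} (2015), 389--406.

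\bibitem{BP} B.~Baumslag and S.~J.~Pride, \emph{Groups with two more generators than relators}, J. London Math. Soc. (2) \textbf{17} (1978), 425--426.

\bibitem{Ba} G.~Baumslag, \emph{Topics in combinatorial group theory}, Birkh\"auser, 1993.

\bibitem{BLR} Y.~F.~Bilu, V.~F.~Lev and I.~Z.~Ruzsa, \emph{Rectification principles in additive number theory}, Discrete Comput. Geom. \textbf{19} (1998), 343--353.

\bibitem{CL} L.~Chen and Y.~Lodha, \emph{The Wiegold problem and free products of left-orderable groups}, arXiv:2510.26073.

\bibitem{Ed} M.~Edjvet, \emph{Groups with balanced presentations}, Arch. Math. \textbf{42} (1984), 311--313.

\bibitem{Gr} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES \textbf{56} (1982), 5--99.

\bibitem{Ho98} J.~Howie, \emph{Free subgroups in groups of small deficiency}, J. Group Theory \textbf{1} (1998), 95--112.

\bibitem{Ho02} J.~Howie, \emph{A proof of the Scott--Wiegold conjecture on free products of cyclic groups}, J. Pure Appl. Algebra \textbf{173} (2002), 167--176.

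\bibitem{HW} G.~C.~Hruska and D.~T.~Wise, \emph{Finiteness properties of cubulated groups}, Compos. Math. \textbf{150} (2014), 453--506.

\bibitem{La} M.~Lackenby, \emph{Adding high powered relations to large groups}, Math. Res. Lett. \textbf{14} (2007), 983--993.

\bibitem{LS} R.~C.~Lyndon and P.~E.~Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{OO} A.~Yu.~Olshanskii and D.~V.~Osin, \emph{Large groups and their periodic quotients}, Proc. Amer. Math. Soc. \textbf{136} (2008), 753--759.

\bibitem{St} R.~St\"ohr, \emph{Groups with one more generator than relators}, Math. Z. \textbf{182} (1983), 45--47.

\bibitem{Wi} D.~T.~Wise, \emph{Cubulating small cancellation groups}, Geom. Funct. Anal. \textbf{14} (2004), 150--214.

\bibitem{ZM} M.~Zeron-Medina Laris, \emph{Presentations with negative deficiency and largeness}, arXiv:1307.5262.

\end{thebibliography}

\end{document}
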